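\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{OBS}[THM]{Observation}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Fan}{\operatorname{FAN}}
\newcommand{\fan}{\operatorname{Fan}}
\newcommand{\br}[1]{G\langle #1\rangle}

\title{A short proof of the obstruction theorems for partitioning into
forests and outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Norin, and Oum determined the topological minors that prevent the edges
of a graph from being partitioned into outerplanar graphs which overlap in
few vertices. They also treated forests and diamond-free graphs, for both
edge partitions and vertex partitions. We give a short proof of all of these
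characterizations. It uses neither tree-width nor the grid theorem. We view
the problem as one of hitting connected sets, extract a sunflower from these
sets, and identify the obstructions by minimizing a single quantity over the
subdivisions of $K_{2,3}$.
\end{abstract}

\section{Introduction}

Which graphs cannot be cut into outerplanar pieces at a small number of
vertices?

Kim, Norin, and Oum~\cite{KNO} answered this question in terms of the
following parameter. Let $\C$ be a class of graphs that is closed under
subgraphs and contains $K_2$. Consider the partitions of $E(G)$ in which
every part forms a graph in $\C$. The \emph{$\C$-vertex-brittleness}
$\kappa_\C(G)$ is the least number of vertices incident with more than one
part in such a partition. The classes of interest are the class $\mc A$ of
forests, the class $\mc O$ of outerplanar graphs, and the class $\mc D$ of
graphs containing no subdivision of the \emph{diamond} $D=K_4\setminus e$.

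An \emph{ideal} is a class of graphs closed under isomorphism and
topological minors. For a graph $F$ and an independent set
$R\subsetneq V(F)$, let $\fan(F,R,k)$ consist of $k$ copies of $F$ that share
the vertices of $R$ and are otherwise disjoint. The smallest ideal containing
these graphs for all $k$ is denoted by $\Fan(F,R)$. Write $K_{2,3}^+$ for
$K_{2,3}$ with an edge added between its degree-$3$ vertices, and $W_k^+$ for
the wheel with $k$ spokes and each rim edge subdivided once. We define three
lists of pairs $(F,R)$.
\begin{itemize}
\item $\mc L_{\mc A}$ consists of the pairs $(K_3,R)$ with $|R|\le1$.
\item $\mc L_{\mc D}$ consists of the pairs $(D,R)$ in which $|R|\le 1$ or
  $R$ is the set of the two degree-$2$ vertices.
\item $\mc L_{\mc O}$ consists of
  \begin{itemize}
  \item $(K_4,R)$ with $|R|\le 1$,
  \item $(K_{2,3},R)$ where $|R|\le1$ or $R$ is a set of two degree-$2$
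    vertices,
  \item $(K_{2,3}^+,R)$ and $(W_k^+,R)$ for $k\ge3$, where $R$ is the set of
    all degree-$2$ vertices.
  \end{itemize}
\end{itemize}
Our main goal is a simpler proof of the next theorem, whose deepest case is
$\C=\mc O$.

\begin{THM}[{\cite[Theorems 1.3, 1.5, and 1.7]{KNO}}]\label{thm:vertex}
Let $\C\in\{\mc A,\mc D,\mc O\}$ and let $\mc G$ be an ideal. Then
$\kappa_\C$ is bounded on $\mc G$ if and only if
$\Fan(F,R)\not\subseteq\mc G$ for every $(F,R)\in\mc L_\C$.
\end{THM}

The remaining characterizations in~\cite{KNO} concern three other parameters.
Let $\nu_\C(G)$ be the largest number of edge-disjoint subgraphs of $G$ that
are not in $\C$, and let $e_\C(G)$ be the least number of edges whose
deletion leaves a graph in $\C$. The \emph{$\C$-edge-brittleness}
$\eta_\C(G)$ is the least number of edges between different parts, over the
partitions of $V(G)$ whose parts induce graphs in $\C$. Let $\mc K_{2,*}$ be
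the smallest ideal containing every $K_{2,n}$. We derive the following from
Theorem~\ref{thm:vertex} by a direct count.

\begin{THM}[{\cite[Theorems 1.2 and 1.4]{KNO}}]\label{thm:edge}
Let $(\C,F)$ be $(\mc A,K_3)$ or $(\mc D,D)$. For an ideal $\mc G$, the
following are equivalent.
\begin{enumerate}[(i)]
\item $\nu_\C$ is bounded on $\mc G$.
\item $e_\C$ is bounded on $\mc G$.
\item $\eta_\C$ is bounded on $\mc G$.
\item $\mc G$ contains neither $\mc K_{2,*}$ nor any $\Fan(F,R)$ with
  $|R|\le1$.
\end{enumerate}
\end{THM}

The proof in~\cite{KNO}, the only earlier one that we know, has two halves.
The first uses the grid theorem~\cite{RS} and tree-decompositions to find a
small set meeting every forbidden subgraph twice. It then bounds the number
of bridges of this set that are not in $\C$, and cuts each of them along
further separators. We replace all of this by the observation that
$\kappa_\C$ is the transversal number of a family of connected sets, together
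with a sunflower lemma for such families. The second half classifies certain
minimal configurations, and for $\mc O$ it is a long analysis of a
subdivision $H$ of $K_{2,3}$ with fewest vertices in a given set $S$. We
minimize the number of components of $H\setminus S$ instead. This yields one
exchange rule, from which the list $\mc L_{\mc O}$ can be read off.

Several ingredients come from earlier work. The notion of a snare, the
partition into bridges, the final pigeonhole step, and the idea of rerouting
an extremal subdivision are from~\cite{KNO}. Cutting a path into pieces of
large transversal number and applying Menger's theorem between them is a
technique of Birmel\'e, Bondy, and Reed~\cite{BBR} and Reed and
Wood~\cite{RW}. Related arguments were applied to packing problems by Fomin
et al.~\cite{FLMPS} and by Raymond and Thilikos~\cite{RT}. A form of
Lemma~\ref{l:pack} also follows from the tree-width bound in~\cite{RT}, but
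we prove it directly. Lemma~\ref{l:sunflower} is modelled on the sunflower
lemma of Erd\H{o}s and Rado~\cite{ER}, which Kwon and Oum~\cite{KO} used for
a related brittleness parameter.

Section~\ref{sec:prelim} fixes notation and states the four classical facts
that we use. Section~\ref{sec:general} proves the sunflower lemma.
Section~\ref{sec:vertex} reduces Theorem~\ref{thm:vertex} to a classification
of snares, which is carried out in Section~\ref{sec:snares}.
Theorem~\ref{thm:edge} is proved in Section~\ref{sec:edge}, and
Section~\ref{sec:remarks} records some consequences of the method.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and disjoint means vertex-disjoint. A set
$B\subseteq V(G)$ is \emph{connected} if it is non-empty and $G[B]$ is
connected. We write $N(B)$ for the set of vertices outside $B$ with a
neighbor in $B$, and $N[B]=B\cup N(B)$. For a family $\B$ of non-empty sets,
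$\tau(\B)$ is the least size of a set meeting all its members. For disjoint
paths $P$ and $Q$, a \emph{$P$--$Q$ path} has one end in each and no other
vertex in $P\cup Q$. To \emph{remove} a path from a graph is to delete its
edges and its inner vertices.

A \emph{theta} is the union of three internally disjoint paths with the same
two ends. It is \emph{long} if none of the three paths is a single edge. So
the thetas are the subdivisions of $D$, and the long thetas are the
subdivisions of $K_{2,3}$. A subdivision of $K_4$ is made of six paths, its
\emph{branches}, and two disjoint branches are \emph{opposite}.

\begin{OBS}\label{o:K4}
Removing a branch from a subdivision of $K_4$ leaves a theta. This theta is
long unless the opposite branch is a single edge.
\end{OBS}

The proofs of Theorems~\ref{thm:vertex} and~\ref{thm:edge} rely only on the
following facts.
\begin{itemize}
\item (Menger~\cite{Menger}) If there are no $k$ disjoint $P$--$Q$ paths,
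  then some set of fewer than $k$ vertices meets all $P$--$Q$ paths.
\item (Erd\H{o}s and Szekeres~\cite{ES}) A sequence of $k^2$ distinct numbers
  has a monotone subsequence of length $k$.
\item (Depth-first search, see~\cite[Section 1.5]{Diestel}) Every graph $G$
  has a rooted spanning forest such that every edge of $G$ joins a vertex to
  one of its ancestors.
\item (Chartrand and Harary~\cite{CH}) A graph is outerplanar if and only if
  it contains no subdivision of $K_4$ or $K_{2,3}$.
\end{itemize}

\section{General lemmas}\label{sec:general}

Throughout this section, $m$ and $n$ are positive integers, and \emph{$G$ is
a graph that has no $n$ disjoint long thetas}. Two paths of $G$ need not be
separable by few vertices, as a ladder shows. With three paths the situation
is better.

\begin{LEM}\label{l:three}
For disjoint paths $P_1,\ldots,P_r$ in $G$, there is a set $Y$ of at most
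$9n^2\binom r2$ vertices such that each component of $G\setminus Y$ meets at
most two of the paths.
\end{LEM}

\begin{proof}
Fix $i<j$, and call a $P_i$--$P_j$ path of length at least two a
\emph{rung}. Suppose that there are $9n^2$ disjoint rungs. By the
Erd\H{o}s--Szekeres theorem, some $3n$ of them meet $P_i$ and $P_j$ in the
same or in the reverse order. Split these into $n$ consecutive triples. Each
triple, with the subpaths of $P_i$ and $P_j$ that it spans, is a long theta.
These $n$ thetas are disjoint, a contradiction. Now apply Menger's theorem
after deleting the edges between $P_i$ and $P_j$. It gives a set $Y_{ij}$ of
fewer than $9n^2$ vertices meeting every rung. Let $Y=\bigcup_{i<j}Y_{ij}$.

Suppose that a component of $G\setminus Y$ meets three of the paths, and let
$T$ be a minimal connected subgraph of it that meets these three. Then $T$ is
a tree with at least three vertices, and each leaf is the only vertex of $T$
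on one of the three paths. So the path in $T$ between two leaves is a rung
for some pair $i,j$. It avoids $Y_{ij}$, a contradiction.
\end{proof}

\begin{LEM}\label{l:pack}
If $\B$ is a family of connected sets in $G$ with $\tau(\B)\ge 36m^4n^2$,
then $\B$ has $m$ disjoint members.
\end{LEM}

\begin{proof}
Suppose not, and take a depth-first search forest of $G$. The \emph{top} of
$B\in\B$ is a vertex of $B$ closest to a root. As $B$ is connected, it lies
in the subtree rooted at its top. The tops with no other top below them are
the roots of disjoint subtrees, so there are fewer than $m$ of them. The
paths from them to the roots contain all tops. Thus fewer than $m$ paths
together meet every member of $\B$.

For a path $P$, let $t(P)=\tau(\{B\in\B: B\cap V(P)\ne\emptyset\})$, and let
$q=18m^2n^2$. By the previous paragraph, some path $P$ has $t(P)\ge 2mq$. The
function $t$ is subadditive and is at most $1$ on a single vertex. Hence, by
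repeatedly cutting off the shortest initial segment on which $t$ equals $q$,
we find disjoint subpaths $P_1,\ldots,P_{2m}$ of $P$ with $t(P_i)=q$.

Let $Y$ be given by Lemma~\ref{l:three}. Since $|Y|<q$, each $P_i$ meets some
$B_i\in\B$ that avoids $Y$. A component of $G\setminus Y$ contains $B_i$ for
at most two indices $i$. So $m$ of these sets lie in different components, a
contradiction.
\end{proof}

The next lemma upgrades disjoint sets to sets whose closed neighborhoods form
a sunflower.

\begin{LEM}\label{l:sunflower}
Let $m\ge3n$ and $g=36m^4n^2$. If $\B$ is a family of connected sets in $G$
with $\tau(\B)\ge g^{2n+1}$, then there are $B_1,\ldots,B_m\in\B$ and a set
$S\subseteq\bigcap_i N(B_i)$ with $|S|<2n$ such that the sets $N[B_i]-S$ are
pairwise disjoint.
\end{LEM}

\begin{proof}
For $S\subseteq V(G)$, let $\B_S=\{B\in\B:S\subseteq N(B)\}$. Choose $S$
maximal subject to
\[
 |S|\le 2n\qquad\text{and}\qquad \tau(\B_S)\ge g^{2n+1-|S|}.
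\]
This is possible because the empty set qualifies.

If $|S|=2n$, then $\B_S$ has $3n$ disjoint members by Lemma~\ref{l:pack}.
Split $S$ into $n$ pairs and allot three of these members to each pair.
Joining each pair by a path through each of its three sets gives $n$ disjoint
long thetas. Therefore $|S|<2n$.

The sets $N[B]-S$ with $B\in\B_S$ are connected, and we are done if $m$ of
them are disjoint. Otherwise, by Lemma~\ref{l:pack}, they are all met by a
set $Y\subseteq V(G)-S$ with $|Y|<g$. Every $B\in\B_S$ then contains $y$ or
belongs to $\B_{S\cup\{y\}}$, for some $y\in Y$. The maximality of $S$ gives
\[
 \tau(\B_S)\le\sum_{y\in Y}\bigl(1+\tau(\B_{S\cup\{y\}})\bigr)
 \le |Y|\,g^{2n-|S|}<g^{2n+1-|S|},
\]
a contradiction.
\end{proof}

\section{Bounded vertex-brittleness}\label{sec:vertex}

Let $\C$ be an ideal containing $K_2$. For a connected set $B$ in a graph
$G$, let $\br B$ be the graph on $N[B]$ formed by the edges with at least one
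end in $B$. Call $B$ \emph{bad} if $\br B\notin\C$.

\begin{LEM}\label{l:tau}
If $\B$ is the family of bad sets of $G$, then $\kappa_\C(G)=\tau(\B)$.
\end{LEM}

\begin{proof}
Take a partition of $E(G)$ into graphs in $\C$, and let $X$ be the set of
vertices incident with more than one part. If a connected set $B$ avoids $X$,
then all edges of $\br B$ are in one part, so $B$ is not bad. Hence $X$ meets
every bad set.

Conversely, let $X$ meet every bad set. Partition $E(G)$ into the single
edges of $G[X]$ and the edge sets of the graphs $\br B$, where $B$ runs over
the components of $G\setminus X$. Each part forms a graph in $\C$, and only
vertices of $X$ are incident with more than one part.
\end{proof}

Adapting a term of~\cite{KNO}, we call $(J,S)$ a \emph{$\C$-snare} if $J$ is
a connected graph not in $\C$, the set $S$ is independent in $J$, and
$J\setminus S$ is connected. We say that $(J,S)$ \emph{contains} $(F,R)$ if
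some subgraph $H$ of $J$ is a subdivision of $F$ in which the vertices
corresponding to $R$ are exactly those of $V(H)\cap S$.

\begin{THM}\label{t:criterion}
Let $\C$ be an ideal with $K_2\in\C$ and $K_{2,3}\notin\C$. Let $\mc L$ be a
set of $\C$-snares such that
\begin{enumerate}[(a)]
\item every $\C$-snare contains a member of $\mc L$, and
\item for every $s$, only finitely many $(F,R)\in\mc L$ have $|R|\le s$.
\end{enumerate}
Then $\kappa_\C$ is bounded on an ideal $\mc G$ if and only if
$\Fan(F,R)\not\subseteq\mc G$ for every $(F,R)\in\mc L$.
\end{THM}

\begin{proof}
For $(F,R)\in\mc L$, the $k$ copies of $V(F)-R$ in $\fan(F,R,k)$ are disjoint
bad sets. So $\kappa_\C$ is unbounded on $\Fan(F,R)$ by Lemma~\ref{l:tau}.

Now suppose that $\mc G$ contains none of these ideals. By (a), the snare
$(K_{2,3},\emptyset)$ contains some $(F_0,\emptyset)\in\mc L$. Choose $n$
with $\fan(F_0,\emptyset,n)\notin\mc G$. Then no graph in $\mc G$ has $n$
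disjoint long thetas. Let $\mc L'$ be the finite set of pairs $(F,R)\in\mc L$
with $|R|<2n$, and choose $\ell$ such that $\fan(F,R,\ell)\notin\mc G$ for
all of them. Put $m=3n+\ell\,|\mc L'|\,(2n)!$. We show that
$\kappa_\C(G)<(36m^4n^2)^{2n+1}$ for all $G\in\mc G$.

If this fails for $G$, then Lemmas~\ref{l:tau} and~\ref{l:sunflower} give bad
sets $B_1,\ldots,B_m$ and a set $S$ with $|S|<2n$, such that any two of the
graphs $\br{B_i}$ have exactly the vertices of $S$ in common. Each
$(\br{B_i},S)$ is a $\C$-snare. Indeed, every edge of $\br{B_i}$ has an end
in the connected set $B_i$, which avoids $S$, and every vertex outside $B_i$
has a neighbor in $B_i$. By (a), this snare contains some $(F,R)\in\mc L'$,
by means of a subdivision $H_i$ of $F$ and an injection $R\to S$. Some $\ell$
indices $i$ give the same pair and the same injection. The union of the
corresponding graphs $H_i$ is a subdivision of $\fan(F,R,\ell)$, a
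contradiction.
\end{proof}

\section{Classifying snares}\label{sec:snares}

For $\C\in\{\mc A,\mc D,\mc O\}$, the members of $\mc L_\C$ are $\C$-snares,
and they satisfy condition (b) of Theorem~\ref{t:criterion}. So
Theorem~\ref{thm:vertex} follows once we verify condition (a), which we do in
Lemmas~\ref{l:forest}, \ref{l:diamond}, and~\ref{l:outer}.

\begin{LEM}\label{l:forest}
Every $\mc A$-snare $(J,S)$ contains a member of $\mc L_{\mc A}$.
\end{LEM}

\begin{proof}
Take a cycle of $J$. If it has a vertex $s\in S$, then join the two neighbors
of $s$ on the cycle by a path in $J\setminus S$. Either way we get a cycle
with at most one vertex in $S$.
\end{proof}

For the other two classes, fix a snare $(J,S)$. For a subgraph $H$ of $J$,
let $c(H)$ be the number of components of $H\setminus S$. A \emph{link} of
$H$ is a path in $J\setminus S$ that joins two different components of
$H\setminus S$ and has no inner vertex in $H$. As $J\setminus S$ is
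connected, the auxiliary graph with these components as vertices and the
links as edges is connected.

\begin{OBS}\label{o:exchange}
Let $L$ be a link of $H$, and let $Q$ be a path in $H\cup L$ whose inner
vertices have degree two in $H\cup L$. If $Q$ meets $S$ or lies on a cycle of
$(H\cup L)\setminus S$, then removing $Q$ from $H\cup L$ leaves a graph $H'$
with $c(H')<c(H)$.
\end{OBS}

\begin{proof}
We have $c(H\cup L)=c(H)-1$. A path of $(H\cup L)\setminus S$ between two
vertices of $H'$ uses all edges of $Q$ or none. If it uses all, then $Q$
avoids $S$, so $Q$ can be bypassed along the cycle. Hence
$c(H')\le c(H\cup L)$.
\end{proof}

\begin{OBS}\label{o:connected}
If $H$ is a theta with $c(H)=1$, then $V(H)\cap S$ has at most one vertex, or
consists of two inner vertices of different paths of $H$.
\end{OBS}

\begin{proof}
Two vertices of $S$ on the same path would cut off the part between them,
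which has a vertex outside $S$ as $S$ is independent. Three inner vertices on
three different paths would separate the ends of $H$.
\end{proof}

\begin{LEM}\label{l:diamond}
Every $\mc D$-snare $(J,S)$ contains a member of $\mc L_{\mc D}$.
\end{LEM}

\begin{proof}
Choose a theta $H$ in $J$ with $c(H)$ minimum, and suppose that it has a link
$L$. If the ends of $L$ lie on one path of $H$, then the subpath between them
meets $S$. Otherwise $H\cup L$ is a subdivision of $K_4$, and some branch
meets $S$. Removing this subpath or branch from $H\cup L$ leaves a theta that
contradicts the choice of $H$, by Observation~\ref{o:exchange}. So $c(H)=1$,
and Observation~\ref{o:connected} finishes the proof.
\end{proof}

For outerplanar graphs we run the same argument with long thetas. The extra
obstructions arise exactly when an exchange produces a theta that is not
long.

\begin{LEM}\label{l:outer}
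Every $\mc O$-snare $(J,S)$ contains a member of $\mc L_{\mc O}$.
\end{LEM}

\begin{proof}
A subgraph isomorphic to $K_4$ has at most one vertex in $S$, so we may
assume that there is none. Then $J$ has a long theta, by the theorem of
Chartrand and Harary and Observation~\ref{o:K4}. Choose a long theta $H$ with
$c(H)$ minimum, and let $a$ and $b$ be the ends of its three paths. If
$c(H)=1$, then Observation~\ref{o:connected} gives a pair
$(K_{2,3},R)\in\mc L_{\mc O}$. So assume that $c(H)\ge2$. Then every
component of $H\setminus S$ contains an end of a link.

Let $L$ be any link that is not a single edge $ab$, and let $x$ and $y$ be
its ends. If $x$ and $y$ were on one path of $H$, then replacing the subpath
between them by $L$ would give a long theta with smaller $c$, by
Observation~\ref{o:exchange}. So they are inner vertices of two different
paths, and $H\cup L$ is a subdivision of $K_4$. Let $\Gamma$ be the third
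path of $H$, and let $[uv]$ denote the branch with ends $u$ and $v$. The
pairs of opposite branches are
\[
 L\text{ and }\Gamma,\qquad [xa]\text{ and }[yb],\qquad
 [xb]\text{ and }[ya].
\]
Observations~\ref{o:K4} and~\ref{o:exchange} and the choice of $H$ give the
following rule.

\medskip\noindent
(1) \emph{A branch that meets $S$, or lies on a cycle of
$(H\cup L)\setminus S$, is opposite to a single edge.}

\medskip\noindent
Since $x$ and $y$ are in different components of $H\setminus S$, we also have

\medskip\noindent
(2) \emph{Both $[xa]\cup[ya]$ and $[xb]\cup[yb]$ meet $S$.}

\medskip\noindent
\textbf{Case 1:} \emph{$a$ or $b$ is in $S$, say $a\in S$.}
Here every link $L$ is as above. The branches $[xa]$, $[ya]$, and $\Gamma$
meet $S$, so $[yb]$, $[xb]$, and $L$ are single edges by (1). Then $b\in S$
by (2), and so $[xa]$ and $[ya]$ are single edges by (1). Thus every link is
an edge joining the middle vertices of two paths of $H$ of length two. As
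$a,b\in S$, each of the three paths contains a component of $H\setminus S$,
and hence an end of a link. So all three have length two, and their middle
vertices can be named $u,v,w$ so that $uv$ and $vw$ are links. The paths
$uaw$, $ubw$, and $uvw$ form a long theta with $c=1$, a contradiction.

\medskip\noindent
\textbf{Case 2:} \emph{$a,b\notin S$, and the only link is the edge $ab$.}
Then $H\setminus S$ has exactly two components, one containing $a$ and the
other containing $b$. So each path of $H$ has exactly one vertex in $S$.
Adding the edge $ab$ to $H$ shows that $(J,S)$ contains the pair
$(K_{2,3}^+,R)\in\mc L_{\mc O}$.

\medskip\noindent
\textbf{Case 3:} \emph{$a,b\notin S$, and some link $L$ is not the edge
$ab$.}
By (2) and the symmetry between $x$ and $y$, we may assume that $[xa]$ meets
$S$. By (1), $[yb]$ is a single edge, and so it avoids $S$. Then $[xb]$ meets
$S$ by (2), and $[ya]$ is a single edge by (1). Thus the path of $H$ through
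$y$ is $ayb$, which avoids $S$, and the path through $x$ has at least two
vertices in $S$. The branch $[xb]$ has an inner vertex in $S$, so by (1) its
opposite $[ya]$ is on no cycle of $(H\cup L)\setminus S$. Hence $\Gamma$
meets $S$, and $L$ is a single edge by (1).

In particular, $ayb$ is the only path of $H$ that avoids $S$, and no link
joins $a$ to $b$. The previous paragraph therefore applies to every link, and
shows that all links are edges incident with the same vertex $y$. The cycle
$Z=H\setminus\{y\}$ has $k\ge3$ vertices in $S$, which divide it into $k$
paths. Each of these paths contains a neighbor of $y$, because it contains
$a$ or $b$, or else is a component of $H\setminus S$ and contains an end of a
link. Adding to $Z$ one edge from $y$ to each of the $k$ paths shows that
$(J,S)$ contains the pair $(W_k^+,R)\in\mc L_{\mc O}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:vertex}.

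\section{Bounded $\nu_\C$, $e_\C$, $\eta_\C$}\label{sec:edge}

\begin{LEM}\label{l:eta}
Let $\C\in\{\mc A,\mc D\}$. If $G$ contains no subdivision of $K_{2,n}$, then
$\eta_\C(G)\le 2n\,\kappa_\C(G)^2$.
\end{LEM}

\begin{proof}
By Lemma~\ref{l:tau}, there is a set $X$ of size $\kappa_\C(G)$ such that
$\br B\in\C$ for every component $B$ of $G\setminus X$. For each $x\in X$,
form a part from $x$ and all components $B$ with $N(B)=\{x\}$. Let every
other component be a part by itself. Each part induces a graph in $\C$, since
each of its cycles and thetas lies in a single $\br B$.

An edge between different parts lies in $G[X]$, or joins some $x\in X$ to a
component $B$ with another neighbor in $X$. For a given $x$ there are at most
$(n-1)|X|$ such components, as $G$ has no subdivision of $K_{2,n}$. Moreover,
$x$ has at most two neighbors in each of them, since a minimal tree in $G[B]$
through three neighbors of $x$ would give a theta in $\br B$. So at most
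$\binom{|X|}2+2(n-1)|X|^2\le 2n|X|^2$ edges join different parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
We have $\nu_\C\le e_\C$, since each subgraph not in $\C$ must lose an edge,
and $e_\C\le\eta_\C$, since $\C$ is closed under disjoint unions. So (iii)
implies (ii), and (ii) implies (i). The graphs $K_{2,3k}$ and $\fan(F,R,k)$
with $|R|\le1$ have $k$ edge-disjoint subgraphs not in $\C$, so (i) implies
(iv).

Assume (iv), and choose $n$ with $K_{2,n}\notin\mc G$. The only pair in
$\mc L_\C$ that (iv) may not mention is $(D,R)$ with $|R|=2$, and for this
pair $\fan(D,R,n)$ contains $K_{2,n}$. So $\kappa_\C$ is bounded on $\mc G$
by Theorem~\ref{thm:vertex}, and (iii) follows from Lemma~\ref{l:eta}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof is effective. Taking $\ell=n$ in the proof of
Theorem~\ref{t:criterion} shows that a graph containing no subdivision of
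$\fan(F,R,n)$, for any $(F,R)\in\mc L_{\mc O}$ with $|R|<2n$, has
$\kappa_{\mc O}\le 2^{O(n^2\log n)}$. In particular, only the wheels $W_k^+$
with $k<2n$ are needed.

Theorem~\ref{t:criterion} also yields the general
criterion~\cite[Theorem~5.3]{KNO}. There $\C$ excludes finitely many
$2$-connected graphs $F$ as topological minors, and $\mc L$ is the set of
\emph{traps}. A trap is a snare $(J,S)$ in which $J$ has a subdivision $H$ of
one such $F$, and which is minimal with this property under taking subgraphs
and suppressing degree-$2$ vertices outside $S$. Condition (a) is immediate.
For (b), note that $c(H)\le d:=1+|S||V(F)|$. Adding fewer than $d$ links, one
after another, turns $H$ into a snare, which must be $J$. So $J$ is a union
of at most $|E(F)|+|S|+3d$ paths whose inner vertices have degree two, are
not in $S$, and do not correspond to vertices of $F$. No such path has three
inner vertices, as the middle one could be suppressed. Hence the size of $J$
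is bounded in terms of $F$ and $|S|$.

Finally, Lemma~\ref{l:tau} settles the part of~\cite[Question~8.6]{KNO} that
asks for the minimal minor-closed classes $\C$ such that $\kappa_\C$ is not
bounded by a function of $\nu_\C$. Here we do use two results of Robertson
and Seymour~\cite{RS}. Graphs excluding a fixed planar minor have bounded
tree-width. In a graph of tree-width at most $w$, a family $\B$ of connected
sets with no $m$ disjoint members has $\tau(\B)\le(m-1)(w+1)$.

Let $\C$ be minor-closed, contain $K_2$, and omit a planar graph $F$. Let
$\nu_\C(G)<k$. Then $\fan(F,\emptyset,k)$ is not a minor of $G$, so $G$ has
tree-width at most some $w=w(F,k)$, and all minors of $G$ are
$(w+1)$-colorable. Among any $k(w+1)$ disjoint bad sets there would thus be
$k$ with no edges between them, and their graphs $\br B$ would be
edge-disjoint, which is impossible. Hence $\kappa_\C(G)\le k(w+1)^2$. It is
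observed in~\cite[Section~8]{KNO} that no such bound holds when $\C$ is the
class of planar graphs, so this class is the unique minimal one.

\end{document}
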